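\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\X}{{\bigcirc}}
\newcommand{\G}{\Box}
\newcommand{\F}{\Diamond}
\newcommand{\U}{\mathbin{\mathcal U}}
\newcommand{\W}{\mathbin{\mathcal W}}
\newcommand{\E}{\mathsf E}
\newcommand{\AP}{\mathsf{AP}}
\newcommand{\HA}{\ensuremath{\mathrm{HyperCTL}^*_{@}}}
\newcommand{\HP}{\ensuremath{\mathrm{HyperLTL}[\doteq]}}

\title{Expressively Complete Temporal Logics for Hyperproperties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When Finkbeiner, Rabe and S\'anchez added path variables to CTL*, they asked how the resulting hyperproperties are distributed between linear and branching time. We answer this question for the three principal equivalences on finite-state systems. The properties of HyperCTL* that are invariant under trace equivalence are exactly those of HyperLTL. The translation is effective and necessarily non-elementary. The bisimulation-invariant part of the first-order logic of computation paths is exactly HyperCTL* with quantifiers that may branch off from any named path; standard HyperCTL* is strictly weaker. A strict hierarchy of expressively complete logics connects the two ends, and the properties invariant under simulation equivalence have an effective syntax as well. The results rest on a prenex theorem, which also shows that HyperLTL expresses all of HyperCTL* on deterministic systems.
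\end{abstract}

\section{Introduction}

The standard specification logics owe their canonical status to theorems of expressive completeness. LTL defines the first-order properties of sequences~\cite{Kamp,GPSS}. Modal logic, CTL* and the $\mu$-calculus are the bisimulation-invariant fragments of first-order logic, monadic path logic and monadic second-order logic, respectively~\cite{vB,Rosen,HT,MR,JW}. Clarke and Draghicescu determined which CTL* formulas are linear-time formulas in disguise~\cite{CD}.

For \emph{hyperproperties}~\cite{CS}, which relate several executions of a system, such a foundation has been missing. Finkbeiner, Rabe and S\'anchez~\cite{FRS} introduced a temporal logic with path variables, and closed their paper by asking for a study of the spectrum between linear-time and branching-time hyperproperties. Their logic developed into HyperLTL and HyperCTL*~\cite{POST}. It is known which \emph{systems} these two logics distinguish: they induce trace equivalence and bisimilarity~\cite{FR,Rabe}. Which \emph{properties} they define is a finer question, and the direct analogues of the classical answers are false. HyperLTL corresponds only to a syntactic fragment of first-order logic with an equal-level predicate~\cite{FZ}. HyperCTL* misses bisimulation-invariant properties of monadic path logic with that predicate~\cite{BMP,CFHH}.

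In this paper we prove semantic characterizations. Our reference logic, \HP, is first-order logic over the paths of a computation tree, with all relations that LTL can define from the labels and from the atom ``$\pi$ and $\pi'$ have not yet separated.'' We show that it contains HyperCTL*, although its quantifiers never occur under temporal operators. It even contains the extension \HA, in which each quantifier names the path from which it branches off. Over finite Kripke structures we obtain the following, with effective translations.
\begin{center}
\begin{tabular}{lll}
\HP\ invariant under & is exactly & \\ \hline
trace equivalence & HyperLTL & Theorem~\ref{thm:levels}\\
nested trace equivalence $\equiv_{r+1}$ & HyperLTL$[\equiv_r]$ & Theorem~\ref{thm:levels}\\
simulation equivalence & the essential sentences & Theorem~\ref{thm:sim}\\
bisimilarity & \HA & Theorem~\ref{thm:bisim}
\end{tabular}
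\end{center}
In particular, \emph{a HyperCTL* specification can be written in HyperLTL if and only if its truth depends only on the set of traces}. The corresponding statement for CTL* and Boolean combinations of LTL specifications is false.

Section~\ref{sec:logics} defines the logics. Section~\ref{sec:complete} proves the characterizations and extends them to related logics, among them the original logic of~\cite{FRS}. Section~\ref{sec:cost} determines the cost of passing from branching to linear time. Section~\ref{sec:security} applies the results to security policies and separates HyperCTL* from \HA. Section~\ref{sec:conclusions} lists what remains open. Two longer proofs are in the appendix.

\section{The Logics}\label{sec:logics}

\subsection{Preliminaries: Kripke structures}

In a Kripke structure $K=(S,s_0,\delta,\AP,L)$ every state has a successor. \emph{All Kripke structures are finite}, and equivalence and invariance of formulas always refer to finite structures. A \emph{path} $p=p(0)p(1)\dots$ is infinite, and it is \emph{initial} if $p(0)=s_0$. Its \emph{trace} is its sequence of labels. We write $p[0,t]$ and $p[t,\infty]$ for prefixes and suffixes. For a relation $R$ on states, $p\mathrel Rp'$ means that $p(t)\mathrel Rp'(t)$ for all $t$. A structure is \emph{deterministic} if distinct successors of a state have distinct labels.

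The following relations compare states of possibly different structures. Both $s\equiv_0s'$ and $s\preceq_0s'$ mean that $s$ and $s'$ have the same label. Further:
\begin{itemize}
\item $s\equiv_{r+1}s'$ if for every path $p$ from either state there is a path $p'$ from the other with $p\equiv_rp'$;
\item $s\preceq_{r+1}s'$ if for every path $p$ from $s$ there is a path $p'$ from $s'$ with $p\preceq_rp'$;
\item $s\simeq_rs'$ if $s\preceq_rs'$ and $s'\preceq_rs$.
\end{itemize}
Structures are compared through their initial states. The relations are reflexive and transitive, and become finer as $r$ grows. The relation $\equiv_1$ is trace equivalence, and the $\equiv_r$ are a pathwise variant of the classical nested trace equivalences~\cite{HM}. Bisimilar states satisfy $s\equiv_rs'$ for all $r$. If $s'$ simulates $s$, then $s\preceq_rs'$ for all $r$.

\subsection{Syntax}

The formulas of \HA\ are
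\[
\psi::=a_\pi\mid\neg\psi\mid\psi\vee\psi\mid\X\psi\mid\psi\U\psi\mid\exists\pi@\pi'.\,\psi ,
\]
where $a\in\AP$ and each quantifier binds a variable not yet in scope. We call $\pi'$ the \emph{anchor}. A \emph{sentence} is a Boolean combination of closed formulas $\exists\pi.\psi$, whose outermost quantifier has no anchor. We derive $\forall$, $\F$, $\G$ and the weak until $\W$ as usual.

\emph{HyperCTL*} is the fragment in which each anchor is the variable of the innermost enclosing quantifier. Such anchors are omitted. \emph{HyperLTL} consists of the \emph{prenex} sentences: a quantifier prefix followed by a quantifier-free body. The logic \HP\ also allows atoms $\pi\doteq\pi'$ in the body. For a relation $R$ on states, HyperLTL$[R]$ allows atoms $\pi\mathrel R\pi'$ instead.

\subsection{Semantics}

Formulas are evaluated at a time $t$, under an assignment $\Pi$ of initial paths to variables. The Boolean and temporal operators have their LTL meaning, and
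\[
\begin{array}{lcl}
\Pi,t\models a_\pi&\text{iff}&a\in L(\Pi(\pi)(t)),\\
\Pi,t\models\pi\mathrel R\pi'&\text{iff}&\Pi(\pi)(t)\mathrel R\Pi(\pi')(t),\\
\Pi,t\models\pi\doteq\pi'&\text{iff}&\Pi(\pi)[0,t]=\Pi(\pi')[0,t],\\
\Pi,t\models\exists\pi@\pi'.\psi&\text{iff}&\Pi[\pi\mapsto p],t\models\psi\text{ for some }p\text{ with }p[0,t]=\Pi(\pi')[0,t].
\end{array}
\]
Sentences are evaluated at time $0$, where every quantifier ranges over all initial paths. For HyperCTL* this is the standard semantics, in the formulation of~\cite{BMP}. By induction, pointwise bisimilar assignments satisfy the same \HA\ formulas, so \HA\ is bisimulation invariant.

We use two classical results. By \emph{Kamp's theorem}~\cite{Kamp,GPSS}, a first-order sentence over $\omega$-words, with $<$ and unary predicates, can be translated effectively into an LTL formula that holds at time $0$ of the same words. By \emph{B\"uchi's theorem}~\cite{Buchi}, the $\omega$-regular languages include the first-order languages, are effectively closed under Boolean operations and projection, and have decidable emptiness. Thus, for a given $K$, a prenex formula defines an $\omega$-regular set of tuples of paths, and model checking \HP\ is decidable.

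\subsection{Examples}\label{ssec:examples}

\paragraph{A linear-time property in disguise}
By K\"onig's lemma, the CTL formula $\E\G(a\wedge\E\F\neg a)$ says that the first $\neg a$ of a trace can occur arbitrarily late. It is therefore trace invariant, and is equivalent to
\[
\exists\pi_0.\forall\pi.\exists\pi'.\ \F\neg a_{\pi_0}\wedge\big(\F\neg a_\pi\to a_{\pi'}\U(a_{\pi'}\wedge\neg a_\pi\wedge\F\neg a_{\pi'})\big).
\]
Relating several traces is necessary here. For large $n$, finitely many LTL specifications cannot separate the trace set $\{a\}^\omega+\{a\}^+\emptyset^\omega$ from its subset in which the finite blocks of $a$ have length at most $n$. Deleting the inner quantifier, as in the criterion of~\cite{CD}, gives an unsatisfiable formula.

The example also shows why finiteness matters. With infinite branching, every set of traces is generated by a structure that branches only at its root. There nested quantifiers are idle, and the formula above is no longer invariant. Finite systems admit no such shortcut.

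\paragraph{Comparing futures}
The relations $\equiv_r$ are definable in \HA. Let $\mathit{eq}_0(\pi,\pi')=\bigwedge_{a\in\AP}(a_\pi\leftrightarrow a_{\pi'})$ and
\[
\mathit{eq}_{r+1}(\pi,\pi')=\big(\forall\rho@\pi.\exists\rho'@\pi'.\,\G\mathit{eq}_r(\rho,\rho')\big)\wedge\big(\forall\rho'@\pi'.\exists\rho@\pi.\,\G\mathit{eq}_r(\rho,\rho')\big).
\]
Keeping only the first conjunct at every level defines $\preceq_r$.

\section{Expressive Completeness and Related Logics}\label{sec:complete}

\subsection{Prenex Form}

To move a quantifier out of the scope of $\G$, one needs a name for the current time. In~\cite{FRS}, unconstrained propositions supply such names. HyperCTL* has none, and it cannot even say that there is a time at which all paths satisfy $\neg a$~\cite{BMP}. However, a pair of paths names the time at which it separates. Between two such times no choices are made, so a newly quantified path is locally a copy of its anchor. We exploit this with a decomposition in the style of Feferman and Vaught~\cite{FV}.

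\begin{theorem}\label{thm:prenex}
Every \HA\ sentence can be translated effectively into an equivalent \HP\ sentence.
\end{theorem}

\begin{proof}
For initial paths $p,p'$, let $\Delta(p,p')\in\{1,2,\dots,\infty\}$ be the first time at which they differ. Let $B$ be the set of all these values; it contains $\infty$. For $t\in\mathbb N$, let $t^+$ be the least element of $B$ above $t$. Then
\begin{equation}\label{eq:agree}
p[0,t]=p'[0,t]\quad\text{iff}\quad p\text{ and }p'\text{ agree at all times before }t^+.
\end{equation}

We use three auxiliary classes of formulas.
\begin{itemize}
\item A \emph{word formula} is a first-order formula over $(\mathbb N\cup\{\infty\},<)$ with unary predicates $a_\pi$ and $\pi\doteq\pi'$, all false at $\infty$. A word formula $\beta(x,y)$ is \emph{local} if, for given $x<y$, its value depends only on the prefixes of the assigned paths before time $y$.
\item A \emph{tame formula} is built from word formulas with Boolean operators, quantifiers $\exists\pi$ over initial paths, and quantifiers $\exists y\in B$. For $y\in B$, the condition $y=x^+$ is tame.
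\item A \emph{split formula} is a Boolean combination of local word formulas $\beta(x,y)$ and tame formulas $\alpha(y)$ with no free time variable other than $y$. It is itself tame.
\end{itemize}

For every formula $\psi$ we construct, independently of $K$, a split formula $\hat\psi(x,y)$ such that $\Pi,t\models\psi$ iff $\hat\psi(t,t^+)$ holds under $\Pi$. Atoms and Boolean operators are immediate.

For the temporal operators we use the following observation. Take a formula built from instances $\hat\psi(x',y)$ of split formulas and from comparisons of times, with Boolean operators and quantifiers over times in $[x,y)$. It is equivalent to a split formula. Indeed, distinguish cases according to the values of the finitely many $\alpha(y)$. In each case a local word formula remains.

\emph{Next.} For $\X\psi$ we take
\[
\big(\exists x'<y.\ x'=x+1\wedge\hat\psi(x',y)\big)\vee\big(y=x+1\wedge\exists z\in B.\ z=y^+\wedge\hat\psi(y,z)\big).
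\]

\emph{Until.} For $\psi_1\U\psi_2$, define
\begin{align*}
\mathit{stay}(x,y)&=\forall x'\in[x,y).\ \hat\psi_1(x',y),\\
\mathit{done}(x,y)&=\exists x'\in[x,y).\ \hat\psi_2(x',y)\wedge\forall x''\in[x,x').\ \hat\psi_1(x'',y),\\
\mathit{later}(y)&=\exists u,v\in B.\ y\le u\wedge v=u^+\wedge\mathit{done}(u,v)\\
&\qquad\wedge\forall u',v'\in B.\ \big(y\le u'<u\wedge v'=(u')^+\to\mathit{stay}(u',v')\big).
\end{align*}
The first two are split by the observation, and the third is tame. The intervals $[u,u^+)$ with finite $u\in B$ and $u\ge t^+$ partition the times from $t^+$ on. So we take $\mathit{done}(x,y)\vee(\mathit{stay}(x,y)\wedge\mathit{later}(y))$.

\emph{Quantifier.} For $\exists\pi@\pi'.\psi$, write $\hat\psi$ as $\bigvee_i\alpha_i(y)\wedge\beta_i(x,y)$. By~\eqref{eq:agree}, $\pi$ ranges over the paths that agree with $\pi'$ before $y=t^+$. By locality, we may replace $\pi$ by $\pi'$ in $\beta_i$. So we take
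\[
\bigvee_i\ \beta_i[\pi'/\pi](x,y)\wedge\exists\pi.\,\big(\alpha_i(y)\wedge\forall z<y.\,(\pi\doteq\pi')(z)\big).
\]

A closed formula $\exists\pi.\psi$ is now equivalent to the tame sentence $\exists\pi.\exists y\in B.\ y=0^+\wedge\hat\psi(0,y)$. It remains to translate tame sentences. Replace each $\exists y\in B$ by two path quantifiers $\exists\sigma_y.\exists\sigma'_y$. Inside each word formula, bind every free variable $y$ to the least position at which $\sigma_y\doteq\sigma'_y$ fails. All quantifiers outside word formulas now range over paths and can be moved to the front. After eliminating the point $\infty$ by case distinctions, the body is a first-order sentence about an $\omega$-word. Kamp's theorem turns it into LTL.
\end{proof}

For an equivalence $\approx$ on states and $\varphi$ in \HP, let $\varphi^\approx$ be obtained by replacing each atom $\pi\doteq\pi'$ with ``$\pi\approx\pi'$ has held at all times up to and including now.'' By Kamp's theorem, $\varphi^\approx$ is effectively a HyperLTL$[\approx]$ sentence. In particular, $\varphi^{\equiv_0}$ is in HyperLTL. On deterministic structures it agrees with $\varphi$.

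\begin{corollary}
On deterministic Kripke structures, HyperLTL, HyperCTL* and \HA\ are equally expressive. In particular, HyperLTL subsumes CTL* on these structures.
\end{corollary}

\subsection{Linear Time}

The sentence $\varphi^\approx$ evaluates $\varphi$ on a determinization of the system. To make this precise, let $\approx$ refine $\equiv_0$, and let $[p]$ be the word of $\approx$-classes along a path $p$. Let $P$ be a nonempty set of initial paths such that $T=\{[p]\mid p\in P\}$ is $\omega$-regular and topologically closed.

The structure $D(T)$ has a state $x_u=(c,u^{-1}T)$ for each nonempty prefix $u$ of a word in $T$. Here $c$ is the last letter of $u$, called the \emph{class} of $x_u$, and $u^{-1}T=\{w\mid uw\in T\}$. The label of $x_u$ is that of $c$, the transitions are $x_u\to x_{uc'}$, and the initial state is $x_{[s_0]}$. The structure is finite because $T$ has finitely many residuals.

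\begin{lemma}\label{lem:det}
$D(T)\models\varphi$ iff $\varphi^\approx$ holds in $K$ with its quantifiers restricted to $P$.
\end{lemma}

\begin{proof}
Since $T$ is closed, taking classes is a bijection from the initial paths of $D(T)$ to $T$. Two such paths agree up to time $t$ iff their words do. Hence both sides quantify over $T$ and give the same value to every atom.
\end{proof}

\begin{theorem}\label{thm:levels}
For $\varphi$ in \HP\ and $r\ge0$, the following are equivalent:
\begin{enumerate}
\item $\varphi$ is invariant under $\equiv_{r+1}$;
\item $\varphi$ is equivalent to $\varphi^{\equiv_r}$;
\item $\varphi$ is equivalent to some HyperLTL$[\equiv_r]$ sentence.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $T$ be the set of words of $\equiv_r$-classes along all initial paths of $K$. It is $\omega$-regular, and closed by K\"onig's lemma. The truth of a HyperLTL$[\equiv_r]$ sentence depends only on $T$, so (3) implies (1). Clearly (2) implies (3). By Lemma~\ref{lem:det}, (1) implies (2) once we show that $D(T)\equiv_{r+1}K$.

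We prove by induction on $j\le r$ that $x_u\equiv_js$ for every $s$ in the class $c$ of $x_u$. This is clear for $j=0$. Suppose it holds for some $j<r$.

A path from $x_u$ has the same word of classes as a path of $K$ from some $s'\in c$. By induction the two paths are $\equiv_j$-related. Since $s'\equiv_{j+1}s$, the second is $\equiv_j$-related to a path from $s$.

Conversely, let $s'\in c$ be the last state of a finite initial path whose word of classes is $u$. Any path from $s$ is $\equiv_j$-related to a path from $s'$. The classes along the latter give a path from $x_u$, to which it is $\equiv_j$-related by induction. Thus $x_u\equiv_{j+1}s$.

The initial paths of $D(T)$ and $K$ have the same words of classes, so the case $j=r$ gives $D(T)\equiv_{r+1}K$.
\end{proof}

Every HyperLTL$[\equiv_r]$ sentence is expressible in \HP, by Section~\ref{ssec:examples} and Theorem~\ref{thm:prenex}. So this logic is exactly the $\equiv_{r+1}$-invariant fragment. The case $r=0$, together with Theorem~\ref{thm:prenex}, gives the following.

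\begin{corollary}\label{cor:linear}
A sentence of HyperCTL*, or of \HA, is equivalent to a HyperLTL sentence iff it is invariant under trace equivalence. In that case an equivalent HyperLTL sentence can be computed.
\end{corollary}

\subsection{Branching Time}

We next show that bisimulation invariance always stops at a finite level of the hierarchy. The proof duplicates successors, a device familiar from~\cite{JW,MR}.

\begin{lemma}\label{lem:finite}
A bisimulation-invariant \HP\ sentence with $n$ quantifiers is invariant under $\equiv_n$.
\end{lemma}

\begin{proof}
Let $K\equiv_nK'$. In both structures, replace each state $s$ by $n$ copies, and connect every copy of $s$ to every copy of each successor of $s$. The new structures are finite and bisimilar to the old ones, so it suffices to compare them.

Say that initial paths $p_1,\dots,p_k$ on one side \emph{match} $p'_1,\dots,p'_k$ on the other if $p_i\equiv_{n-k}p'_i$ and $\Delta(p_i,p_j)=\Delta(p'_i,p'_j)$ for all $i,j$. Matching $n$-tuples agree on all atoms at all times. By induction on the quantifier prefix, it suffices to show that for $k<n$ any extension of one tuple by a path $p$ can be matched.

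For $k=0$ this is the definition of $\equiv_n$. If $p=p_i$, take $p'_i$. Otherwise choose $i$ so that $\Delta(p,p_i)=t+1$ is largest. Since $p(t)=p_i(t)\equiv_{n-k}p'_i(t)$, the prefix $p'_i[0,t]$ extends to a path $p'$ with $p\equiv_{n-k-1}p'$. Replace $p'(t+1)$ by a copy that differs from all $p'_j(t+1)$, which is possible as $k<n$. Then, for all $j$,
\[
\Delta(p',p'_j)=\min\{t+1,\Delta(p'_i,p'_j)\}=\min\{t+1,\Delta(p_i,p_j)\}=\Delta(p,p_j),
\]
where the last equality uses the choice of $i$.
\end{proof}

\begin{theorem}\label{thm:bisim}
The following define the same properties, with effective translations: the bisimulation-invariant sentences of \HP, the sentences of \HA, and the sentences of $\bigcup_r\mathrm{HyperLTL}[\equiv_r]$.
\end{theorem}

\begin{proof}
An invariant sentence $\varphi$ with $n$ quantifiers is equivalent to $\varphi^{\equiv_{n-1}}$, by Lemma~\ref{lem:finite} and Theorem~\ref{thm:levels}. The formulas $\mathit{eq}_r$ embed HyperLTL$[\equiv_r]$ into \HA. The latter is bisimulation invariant and translates into \HP\ by Theorem~\ref{thm:prenex}.
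\end{proof}

To separate the levels, we use structures that must announce their next label unless they spend a unit of a budget. The structure $H_m$ has states $(i,x,y)$ with \emph{budget} $0\le i\le m$ and $x,y\in\{0,1\}$. Its only proposition $a$ holds iff $x=1$. There is a transition $(i,x,y)\to(i',x',y')$ iff $i'<i$, or $i'=i$ and $x'=y$. The structure $H'_m$ has, in addition, all transitions between states of budget $m$. Both start in $(m,0,0)$.

\begin{lemma}\label{lem:budget}
Any two states of $H_m$ or $H'_m$ with the same label and with budgets at least $r$ are $\equiv_r$-equivalent. In particular, $H_m\equiv_mH'_m$.
\end{lemma}

\begin{proof}
We use induction on $r$; the case $r=0$ is clear. Let $s,s'$ have the same label and budgets at least $r+1$. Let $p$ be a path from $s$, and let $x_t$ be the second component of $p(t)$. Put $p'(0)=s'$. For $t\ge1$, put $p'(t)=(r,x_t,x_{t+1})$ if $p(t)$ has budget at least $r$, and $p'(t)=p(t)$ otherwise. Budgets never increase and the two structures coincide below $m$. Hence $p'$ is a path, and $p\equiv_rp'$ by induction.
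\end{proof}

\begin{theorem}
For every $r$, HyperLTL$[\equiv_{r+1}]$ is strictly more expressive than HyperLTL$[\equiv_r]$.
\end{theorem}

\begin{proof}
Inclusion follows from Theorem~\ref{thm:levels}. Consider the CTL formulas $\theta_0=\mathsf{true}$ and $\theta_{j+1}=\E\X(a\wedge\theta_j)\wedge\E\X(\neg a\wedge\theta_j)$. By induction, $\theta_j$ is $\equiv_j$-invariant and holds in $H_m$ exactly at the states of budget at least $j$. By Lemma~\ref{lem:budget}, $\theta_{r+2}$ is not $\equiv_{r+1}$-invariant. Now apply Theorems~\ref{thm:prenex} and~\ref{thm:levels}.
\end{proof}

\subsection{Simulation}

Under simulation equivalence, a system can gain or lose behaviors that are dominated by others, the ``little brothers'' of~\cite{BG}. An invariant logic has to ignore them.

Call an initial path $p$ \emph{$j$-maximal} if $p\preceq_jp'$ implies $p'\preceq_jp$ for all initial paths $p'$. Call $p$ \emph{$n$-essential} if for every $t$ there are a level $j\in[n,2n]$ and a $j$-maximal path $p'$ with $p(u)\simeq_np'(u)$ for all $u\le t$. An \emph{essential sentence} is a HyperLTL$[\simeq_n]$ sentence, for some $n$, whose quantifiers are restricted to $n$-essential paths.

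\begin{theorem}\label{thm:sim}
Every essential sentence is invariant under simulation equivalence and is effectively expressible in \HA. Conversely, if $\varphi$ in \HP\ has $n$ quantifiers and is invariant under simulation equivalence, then it is equivalent to $\varphi^{\simeq_n}$ with quantifiers restricted to $n$-essential paths.
\end{theorem}

The proof is in Appendix~\ref{app:sim}.

\subsection{Quantified Propositions and Chain Logic}

In the logic \emph{HyperCTL} of~\cite{FRS}, a formula may mention propositions that the structure does not interpret. Every quantified path carries freely chosen values for them. Let HyperCTL$_@$ be this logic with anchors. \emph{HyperQPTL}~\cite{Rabe} extends the prefix of HyperLTL with quantifiers $\exists q$ and $\forall q$ over sets of times.

Both turn out to be fragments of a much older logic of Thomas~\cite{Thomas}. \emph{Chain logic with equal level}, CL$[E]$, is monadic second-order logic on the computation tree, with a predicate for ``same depth'' and with set quantifiers restricted to subsets of paths.

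\begin{theorem}\label{thm:chain}
The trace-invariant fragment of $\mathrm{CL}[E]$ is exactly HyperQPTL. Its bisimulation-invariant fragment is exactly HyperCTL$_@$, and each sentence in this fragment is invariant under some $\equiv_n$.
\end{theorem}

\begin{proof}
As in~\cite{Thomas}, represent a chain by a path and a set of times, and a node by a singleton chain. The node $(\pi,t)$ is an ancestor of, or equal to, $(\pi',t')$ iff $t\le t'$ and $\pi\doteq\pi'$ holds at $t$. It belongs to the chain $(\pi',q)$ iff $q$ and $\pi\doteq\pi'$ hold at $t$. Thus CL$[E]$ translates into HyperQPTL$[\doteq]$. Conversely, paths are maximal chains and a set of times is the set of depths of a chain. So the semantics of HyperQPTL and HyperCTL$_@$ can be written out in CL$[E]$.

Lemmas~\ref{lem:det} and~\ref{lem:finite} and Theorem~\ref{thm:levels} hold for HyperQPTL$[\doteq]$ with the same proofs. Those proofs match paths without changing times, so a quantified set of times can be used unchanged on both sides. Hence a trace-invariant $\varphi$ is equivalent to the HyperQPTL sentence $\varphi^{\equiv_0}$. A bisimulation-invariant $\varphi$ with $n$ path quantifiers is $\equiv_n$-invariant and equivalent to $\varphi^{\equiv_{n-1}}$. To express the latter in HyperCTL$_@$, use $\mathit{eq}_{n-1}$ and, as in~\cite{FRS}, replace each $\exists q$ by $\exists\pi_q$ and $q$ by $q_{\pi_q}$.

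Finally, HyperQPTL depends only on traces, and HyperCTL$_@$ is bisimulation invariant by the same induction as \HA.
\end{proof}

\subsection{Equality of States}

One might replace $\doteq$ by the atom $\mathit{same}(\pi,\pi')$, which says that the \emph{current states} are equal. It also sees paths merge. The linear-time theorem survives this change, but the branching-time theorem does not.

\begin{theorem}\label{thm:same}
Every trace-invariant sentence of \HA\ with the atom $\mathit{same}$ is equivalent to a HyperLTL sentence. In contrast,
\[
\xi=\exists\pi.\exists\pi'.\ \G\F\big(\mathit{same}(\pi,\pi')\wedge\X(a_\pi\wedge\neg a_{\pi'})\big)
\]
is bisimulation invariant, but is expressible neither in \HA\ nor in $\mathrm{CL}[E]$.
\end{theorem}

\begin{proof}
Let $\varphi$ be trace invariant. Replace $\mathit{same}$ by $\mathit{eq}_1$ and apply Theorem~\ref{thm:prenex}, obtaining $\chi$. Let $T$ be the set of traces of $K$. Distinct states of $D(T)$ have distinct sets of traces, so $\varphi$ and $\chi$ agree on $D(T)$. Hence $K\models\varphi$ iff $D(T)\models\chi$ iff $K\models\chi^{\equiv_0}$.

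We claim that $\xi$ holds iff some reachable state $s$ has an $a$-successor and a $\neg a$-successor that can both reach $s$. If $\xi$ holds, a single state $s$ witnesses the eventuality infinitely often, and it has this property. Conversely, let $u$ and $v$ be cycles at $s$ through the two successors. After a common prefix leading to $s$, the paths $(uv)^\omega$ and $(vu)^\omega$ satisfy $\xi$.

Suppose that $K$ has such a state $s$ and that $K'$ is bisimilar to $K$. Let $Z\neq\emptyset$ be the set of reachable states of $K'$ that are bisimilar to $s$. By finiteness, some $s'\in Z$ is reachable from every member of $Z$ that it reaches. It has an $a$-successor and a $\neg a$-successor that both reach $Z$, and hence reach $s'$. So $\xi$ is bisimulation invariant. It holds in $H'_m$ and fails in $H_m$, so by Lemma~\ref{lem:budget} it is invariant under no $\equiv_m$. Theorem~\ref{thm:chain} completes the proof.
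\end{proof}

\section{Succinctness and Definability}\label{sec:cost}

\subsection{Succinctness}

Branching time adds no linear-time properties, but it can state them far more briefly. Let $\mathrm{tow}(0)=1$ and $\mathrm{tow}(k+1)=2^{\mathrm{tow}(k)}$.

\begin{theorem}\label{thm:succinct}
For every $k\ge2$ there is a trace-invariant HyperCTL* sentence of size $O(k2^k)$ such that every equivalent HyperLTL sentence has size at least $\mathrm{tow}(k-2)$.
\end{theorem}

Hence no translation for Corollary~\ref{cor:linear} is elementary. The difficulty is to use nested quantifiers while remaining invariant on \emph{all} finite structures, including those that resolve their choices early. The proof is in Appendix~\ref{app:succinct}.

\subsection{Definability}

\begin{theorem}
The problem whether a HyperCTL* sentence has an equivalent in HyperLTL is $\Pi^0_1$-complete.
\end{theorem}

\begin{proof}
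Translate the sentence into $\varphi$ in \HP. By Theorem~\ref{thm:levels}, only the candidate $\varphi^{\equiv_0}$ needs to be tested. Since model checking is decidable, its agreement with $\varphi$ on all finite structures is a $\Pi^0_1$ condition.

Finite-state satisfiability of HyperCTL* is $\Sigma^0_1$-hard~\cite{FRS,POST}. Given a sentence $\chi$ and a fresh proposition $q$, let $\chi'=\chi\wedge\E\X(\E\X q\wedge\E\X\neg q)$. If $\chi$ has no finite model, then $\chi'$ is equivalent to $\mathsf{false}$.

Suppose that $K\models\chi$. Let $F$ be the fully connected two-state structure for $q$, with $q$ initially false. Let $F'$ have states $(x,y)\in\{0,1\}^2$, where $q$ holds iff $x=1$, and transitions $(x,y)\to(y,y')$. Give it an extra initial state without $q$ that leads to all four. The synchronous products $K\times F$ and $K\times F'$ are trace equivalent. Both satisfy $\chi$, being bisimilar to $K$ when $q$ is ignored. Only the first satisfies $\chi'$. Thus $\chi'$ has a HyperLTL equivalent iff $\chi$ has no finite model.
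\end{proof}

\section{Applications in Security}\label{sec:security}

Information flow policies come in variants that depend on the process equivalence attributed to the observer~\cite{FG}. Consider a system that chooses a secret bit $h$ in its first step and has a public output $o$. Call the secret \emph{deniable} if every successor of the initial state looks like some successor in which $h$ is false.

For an observer of single traces, this is the HyperLTL sentence
\[
\forall\pi.\exists\pi'.\ \X\big(\neg h_{\pi'}\wedge\G(o_\pi\leftrightarrow o_{\pi'})\big).
\]
An observer who can restart the system from a checkpoint after the first step may learn the whole set of possible public futures. \emph{Future deniability} requires these sets to be equal:
\[
\forall\pi.\exists\pi'.\ \X\big(\neg h_{\pi'}\wedge\mathit{fut}(\pi,\pi')\wedge\mathit{fut}(\pi',\pi)\big),
\]
where $\mathit{fut}(\pi,\pi')=\forall\rho@\pi.\exists\rho'@\pi'.\,\G(o_\rho\leftrightarrow o_{\rho'})$. Finally, \emph{bisimulation deniability} requires the two successors to be bisimilar when $h$ is ignored.

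\begin{theorem}
Future deniability is not expressible in HyperCTL*. Hence HyperCTL* is strictly weaker than \HA.
\end{theorem}

\begin{proof}
Take a chain of states $u_N\to\dots\to u_1\to u_0$ with a loop at $u_0$, where $o$ holds only at $u_1$. Let $\mathcal A$ and $\mathcal B$ be nonempty families of nonempty subsets of $\{1,\dots,N\}$. In $K(\mathcal A,\mathcal B)$, the initial state has a successor $s_A$ labeled $\{h\}$ for each $A\in\mathcal A$, and a successor $s'_A$ for each $A\in\mathcal B$. All other labels are empty. Both $s_A$ and $s'_A$ lead to the states $u_i$ with $i\in A$. Future deniability holds iff $\mathcal A\subseteq\mathcal B$. Altogether, these structures have only $2N$ different traces.

Let $\varphi$ be a HyperCTL* sentence of size $m$, in which the quantifiers at nesting depth $k$ bind $\pi_k$. Consider a subformula in the scope of exactly $k\ge1$ quantifiers. At times $t\ge1$, all further quantifiers choose paths through the second state of $\pi_k$. So at these times the value of the subformula depends only on that state and on the traces of $\pi_1,\dots,\pi_k$, and not on $\mathcal A$ or $\mathcal B$.

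The \emph{profile} of a tuple of $k$ traces, together with a second state compatible with the last trace, consists of the tuple and the set of such subformulas that hold at time $1$. The \emph{summary} of $\mathcal A$ is the set of profiles obtained from all tuples of length at most $m$ and all compatible states $s_A$ with $A\in\mathcal A$. There are at most $2^{m(2N)^m2^m}$ summaries, but $2^{2^N-1}-1$ families. For large $N$, two distinct families $\mathcal A,\mathcal A'$ therefore have the same summary. We may assume that $\mathcal A'\not\subseteq\mathcal A$.

We claim that assignments in $K(\mathcal A,\mathcal A)$ and $K(\mathcal A',\mathcal A)$ that have the same profile, or are both empty, satisfy the same subformulas at time $0$. We use induction on the subformula. Atoms and Boolean operators are clear. The value of $\X\psi$ is recorded in the profile. The value of $\psi_1\U\psi_2$ is determined by the profile and by the values of $\psi_1,\psi_2$ at time $0$. For a quantifier, a path through $s'_A$ is available on both sides. A path through $s_A$ has a counterpart giving the same extended profile, because the summaries are equal.

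So $\varphi$ has the same value in both structures, whereas future deniability holds only in the first.
\end{proof}

\begin{theorem}
Bisimulation deniability is not expressible in $\mathrm{CL}[E]$, and hence not in HyperCTL$_@$ or \HA.
\end{theorem}

\begin{proof}
The policy is bisimulation invariant. If it were expressible, it would be invariant under some $\equiv_m$, by Theorem~\ref{thm:chain}. Read $a$ as $o$. Let the initial state of $K$ have two successors, labeled $\{h\}$ and $\emptyset$, each leading to the initial state of its own copy of $H_m$. Obtain $K'$ by replacing the first copy with $H'_m$. By Lemma~\ref{lem:budget} and induction on $j\le m$, each of the three added states of $K$ is $\equiv_j$-equivalent to its counterpart in $K'$. Thus $K\equiv_mK'$. The policy holds in $K$. It fails in $K'$, because the invariant sentence $\xi$ separates $H_m$ from $H'_m$.
\end{proof}

\section{Conclusions and Open Problems}\label{sec:conclusions}

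On finite-state systems, HyperLTL is exactly the linear-time part of HyperCTL*. At the other end of the spectrum, HyperCTL* becomes expressively complete once its quantifiers may name their anchors. Every such specification is a linear-time specification over one of the state equivalences $\equiv_r$. For properties of traces, the benefit of branching time is succinctness, and this benefit is non-elementary.

We have not treated every semantics in van Glabbeek's spectrum~\cite{vG}. Ready simulation seems to need a new idea, since the construction of Lemma~\ref{lem:simfinite} does not preserve ready sets. It also remains open to characterize HyperCTL* without anchors semantically, and to find a syntax for the bisimulation-invariant properties definable with equality of states. The questions of~\cite{FRS} on compositionality and usability are not addressed here.

\appendix

\section{Simulation Equivalence}\label{app:sim}

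We first prove the analogue of Lemma~\ref{lem:finite}. The plan, upgrading an approximate equivalence by adding redundant parts to both structures, follows Rossman's approach to homomorphism preservation~\cite{Rossman}.

\begin{lemma}\label{lem:simfinite}
If $\varphi$ in \HP\ has $n$ quantifiers and is invariant under simulation equivalence, then it is invariant under $\simeq_n$.
\end{lemma}

\begin{proof}
Let $K\simeq_nK'$. Consider all nonempty sets of equally labeled states in the disjoint union of $K$ and $K'$, each with the label of its members. Put $X\to Y$ if every state in $X$ has a successor in $Y$. Let $M$ consist of the sets from which an infinite path starts.

Every singleton $\{s\}$ is in $M$ and simulates $s$. Conversely, $s$ simulates every set in $M$ that contains it. So $s$ and $\{s\}$ are simulation equivalent. Moreover, if $X\subseteq Z$ are in $M$, then every successor of $Z$ is a successor of $X$, so $X$ simulates $Z$. We prove two claims about $M$ by induction on $j$. Both are clear for $j=0$.

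\emph{(a) If $X\preceq_jY$ and $X\cup Y\in M$, then $X\simeq_jX\cup Y$.} Only $X\preceq_jX\cup Y$ needs proof. Let $X\preceq_{j+1}Y$. Given a path $(X_t)$ from $X$, take a path $(Y_t)$ from $Y$ with $X_t\preceq_jY_t$. Then $(X_t\cup Y_t)$ is an infinite path from $X\cup Y$, so it lies in $M$. By induction, $X_t\preceq_jX_t\cup Y_t$.

\emph{(b) If $X\simeq_jY$, then $X\equiv_jY$.} Let $X\simeq_{j+1}Y$, and take $(X_t)$ and $(Y_t)$ as above. Then $Y,\ X_1\cup Y_1,\ X_2\cup Y_2,\dots$ is a path from $Y$. It is $\simeq_j$-related to $(X_t)$ by (a), and so $\equiv_j$-related by induction. The other direction is symmetric.

Now $\{s_0\}\simeq_n\{s'_0\}$, so $\{s_0\}\equiv_n\{s'_0\}$ by (b). Since $\varphi$ is in particular bisimulation invariant, Lemma~\ref{lem:finite} gives it the same value for these two initial states of $M$. They are simulation equivalent to $K$ and $K'$, respectively.
\end{proof}

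\begin{proof}[Proof of Theorem~\ref{thm:sim}]
For every initial path $p$ there is a $j$-maximal $p'$ with $p\preceq_jp'$. Indeed, the initial paths $p'$ with $p\preceq_jp'$ form a nonempty compact set. Any of them that maximizes the continuous function $\sum_t2^{-t}\,|\{s\in S\mid s\preceq_jp'(t)\}|$ is $j$-maximal.

Let $[p]$ be the word of $\simeq_n$-classes along $p$. Let $T$ be the topological closure of
\[
\{[p]\mid p\text{ is $j$-maximal for some }j\in[n,2n]\}.
\]
By K\"onig's lemma, every word in $T$ comes from an initial path. So $T$ is exactly the set of words of $n$-essential paths. The displayed set is $\omega$-regular by B\"uchi's theorem, and hence so is its closure.

\emph{Invariance.} Let $K$ and $K'$ be simulation equivalent, and let $p$ be $j$-maximal in $K$. There are a $j$-maximal path $p'$ of $K'$ and an initial path $p''$ of $K$ with $p\preceq_jp'\preceq_jp''$. Maximality of $p$ gives $p\simeq_jp'$. So $K$ and $K'$ have the same set $T$, which determines the value of every essential sentence of level $n$.

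\emph{Expressibility.} Since $\preceq_j$ is definable in \HA, there is a formula $\mathit{max}(\rho)$ saying, at time $0$, that $\rho$ is $j$-maximal for some $j\in[n,2n]$. A path $\pi$ is $n$-essential iff
\[
\forall\rho.\ \mathit{max}(\rho)\to\exists\rho'.\ \mathit{max}(\rho')\wedge(\pi\simeq_n\rho')\W(\pi\simeq_n\rho'\wedge\pi\not\simeq_n\rho).
\]
Indeed, this says that whenever a maximal path eventually disagrees with $\pi$, another maximal path agrees with $\pi$ for longer.

\emph{Completeness.} By Lemmas~\ref{lem:det} and~\ref{lem:simfinite}, it suffices to prove $D(T)\simeq_nK$.

We first show, by induction on $i\le n$, that $x\preceq_is$ whenever $s$ is in the class $c$ of a state $x$ of $D(T)$. For the step, let $i<n$. A path from $x$ has the same word of classes as a path of $K$ from some $s'\in c$, and is $\preceq_i$ that path by induction. Since $s'\preceq_{i+1}s$, we obtain $x\preceq_{i+1}s$. Thus $D(T)\preceq_nK$.

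For the converse, let $x(p,t)$ be the state of $D(T)$ reached by the classes of $p[0,t]$. We show by induction on $i\le n$ that
\[
p(t)\preceq_ix(p,t)\quad\text{for all $t$ and all $j$-maximal $p$ with }n\le j\le2n-i.
\]
The case $i=0$ is clear. For the step, let $p$ be $j$-maximal with $n\le j\le2n-i-1$. Let $q$ be any initial path with $q[0,t]=p[0,t]$. Choose a $(j+1)$-maximal path $q'$ with $q\preceq_{j+1}q'$.

Since $p(t)\preceq_{j+1}q'(t)$, the suffix $p[t,\infty]$ is $\preceq_j$ some path from $q'(t)$. Hence $q'[0,t]$ extends to an initial path $p'$ with $p\preceq_jp'$. Maximality of $p$ gives $p\simeq_jp'$. As $j\ge n$, it follows that $x(q',t)=x(p,t)$.

By induction, $q(u)\preceq_iq'(u)\preceq_ix(q',u)$ for all $u\ge t$. So $q[t,\infty]$ is $\preceq_i$ a path from $x(p,t)$, which completes the step. Taking $i=j=n$ and $t=0$ gives $K\preceq_nD(T)$.
\end{proof}

\section{The Succinctness Gap}\label{app:succinct}

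We prove Theorem~\ref{thm:succinct}. As in~\cite{DGKS}, the sentence compares encodings of hereditarily finite sets. The encodings lie in a prefix that all traces share. Quantified paths use their later parts as storage.

\paragraph{Encoding sets}
Let $\AP=\{c^0,\dots,c^k,\#,d\}$. In a finite or infinite word $w$ over $2^\AP$, position $t'>t$ is an \emph{$i$-child} of $t$ if it carries $c^i$ and no position in $(t,t']$ carries $c^j$ with $j>i$. Define $\mathit{val}_0(w,t)=\emptyset$ and
\[
\mathit{val}_{i+1}(w,t)=\{\mathit{val}_i(w,t')\mid t'\text{ is an $i$-child of }t\}.
\]
The values of $\mathit{val}_i$ lie in $V_i$, where $V_0=\{\emptyset\}$ and $V_{i+1}=2^{V_i}$. Thus $|V_i|=\mathrm{tow}(i)$. Call $w$ \emph{uniform} if all its positions that carry $c^k$ have the same $\mathit{val}_k$.

For $A\in V_i$, let $\mathit{code}_i(A)$ be the letter $\{c^i\}$ followed by the words $\mathit{code}_{i-1}(A')$ for $A'\in A$, in some fixed order. Then $\mathit{code}_k(A)\,\mathit{code}_k(A')$ is uniform iff $A=A'$.

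\paragraph{The shape of the traces}
Call a structure \emph{well formed with prefix $w$} if
\begin{enumerate}
\item every trace starts with $w$ and carries $\#$ exactly at time $\ell=|w|$, and
\item every sequence in $\{0,1\}^\omega$ occurs as the values of $d$ after time $\ell$ on some trace.
\end{enumerate}
The existence of a $w$ satisfying (1) is expressed by
\[
\forall\pi.\forall\pi'.\ \big(\neg\#_\pi\U(\#_\pi\wedge\X\G\neg\#_\pi)\big)\wedge\big(\mathit{eq}_0(\pi,\pi')\U(\#_\pi\wedge\#_{\pi'})\big).
\]
For (2), let
\[
\mathit{inc}(\pi,\pi')=(d_\pi\wedge\neg d_{\pi'})\W\big(\neg d_\pi\wedge d_{\pi'}\wedge\X\G(d_\pi\leftrightarrow d_{\pi'})\big).
\]
This says that the $d$-sequence of $\pi'$ is that of $\pi$ plus one, with the least significant bit first. Repeated increments of any sequence run through all prefixes of each length. Hence:
\begin{quote}
$(*)$ A nonempty closed subset of $\{0,1\}^\omega$ is closed under increment iff it is all of $\{0,1\}^\omega$.
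\end{quote}
Given (1), condition (2) is therefore expressed by $\forall\pi.\exists\pi'.\ \F(\#_\pi\wedge\X\mathit{inc}(\pi,\pi'))$. Let $\gamma$ be the conjunction of the two sentences.

We construct a HyperCTL* sentence $\varphi_k$ that holds iff the structure is well formed with a uniform prefix. This property depends only on the traces. Assume from now on that $\gamma$ holds.

\paragraph{Using paths as storage}
A path $\mu$ marks the first time $b>\ell$ at which it carries $d$. At times up to $\ell$, the formula
\[
\mathit{at}(\psi)=\F\big(\#_\mu\wedge\X(\neg d_\mu\U(d_\mu\wedge\psi))\big)
\]
says that $b$ exists and that $\psi$ holds at $b$. The \emph{datum} of a path is its $d$-sequence from time $b$ on. Call a path $p$ \emph{good} if $b$ exists and every datum occurs on some extension of $p[0,\ell]$. By $(*)$, at times up to $\ell$ and with $\pi$ the innermost quantified variable, this is expressed by
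\[
\mathit{good}(\pi)=\F\big(\#_\pi\wedge\forall\sigma.\exists\sigma'.\ \mathit{at}(\mathit{inc}(\sigma,\sigma'))\big).
\]

For a suitable $\mu$, good paths exist. Each state reachable at time $\ell$ generates a closed set of subsequent $d$-sequences. These finitely many sets cover $\{0,1\}^\omega$, so one of them has nonempty interior and contains a set $z\{0,1\}^\omega$. By (2), we can choose $\mu$ with $b=\ell+1+|z|$. Every path through that state at time $\ell$ is then good.

Write $\exists^g\pi.\psi$ for $\exists\pi.\,\mathit{good}(\pi)\wedge\psi$, and $\forall^g$ for its dual. If $p$ is good, so are all extensions of $p[0,\ell]$. Hence, at times up to $\ell$, such a quantifier with a good anchor ranges over good paths that together carry \emph{every} datum. The same holds at time $0$ for any anchor, provided some good path exists.

\paragraph{The sentence}
The data of paths $\tau_0,\dots,\tau_k$ describe an infinite word $v$, which carries $c^i$ wherever the datum of $\tau_i$ is $1$. A path whose datum has a single $1$ points to a position of $v$. Put
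\begin{align*}
\mathit{ptr}(\rho)&=\mathit{at}\big(\neg d_\rho\U(d_\rho\wedge\X\G\neg d_\rho)\big),\\
\mathit{child}_i(\rho,\rho')&=\mathit{ptr}(\rho')\wedge\mathit{at}\big(\F(d_\rho\wedge\X(e_i\U(e_i\wedge d_{\tau_i}\wedge d_{\rho'})))\big),\\
\langle i\rangle\psi&=\X\big(f_i\U(f_i\wedge c^i_\mu\wedge\psi)\big),
\end{align*}
where $e_i=\bigwedge_{j>i}\neg d_{\tau_j}$ and $f_i=\neg\#_\mu\wedge\bigwedge_{j>i}\neg c^j_\mu$. The formula $\mathit{child}_i$ is the $i$-child relation between pointers into $v$. At a time $t<\ell$, the formula $\langle i\rangle\psi$ says that $\psi$ holds at an $i$-child of $t$ in $w$. Let $M_0(\rho)=\mathsf{true}$ and
\begin{align*}
M_{i+1}(\rho)={}&\big(\neg\langle i\rangle\neg\,\exists^g\rho'.\,(\mathit{child}_i(\rho,\rho')\wedge M_i(\rho'))\big)\\
&\wedge\big(\forall^g\rho'.\,(\mathit{child}_i(\rho,\rho')\to\langle i\rangle M_i(\rho'))\big).
\end{align*}
Suppose that $t<\ell$, that the innermost quantified path is good, and that $\rho$ points to position $t'$. By induction, $M_i(\rho)$ holds at $t$ iff $\mathit{val}_i(w,t)=\mathit{val}_i(v,t')$. Indeed, every pointer is available to each quantifier, so the two conjuncts state the two inclusions. Finally, let
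\[
\varphi_k=\gamma\wedge\exists\mu.\,\exists^g\tau_0\dots\exists^g\tau_k.\,\exists^g\rho.\ \mathit{ptr}(\rho)\wedge\big((c^k_\mu\to M_k(\rho))\U\#_\mu\big).
\]
If $\varphi_k$ holds, all positions of $w$ that carry $c^k$ have the value to which $\rho$ points, so $w$ is uniform. If $w$ is uniform, choose $\mu$ as above, let $v$ agree with $w\emptyset^\omega$ on $c^0,\dots,c^k$, and let $\rho$ point to a position carrying $c^k$, or anywhere if there is none. The size of $M_{i+1}$ is twice that of $M_i$ plus $O(k)$, so $\varphi_k$ has size $O(k2^k)$.

\paragraph{The lower bound}
Let $\chi$ be an equivalent HyperLTL sentence whose body has $m$ subformulas. Let $K_w$ be a finite structure with traces $w\,\{\#\}\,\{\emptyset,\{d\}\}^\omega$. If all traces start with a word $u$, then the value of the body at time $0$ is a function $g_u$ of the set of subformulas that hold at time $|u|$. This function depends only on $u$, and there are at most $2^{2^m}$ such functions. If $g_u=g_{u'}$, then $\chi$ has the same value in $K_{uu}$ and $K_{u'u}$.

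For distinct $A,A'\in V_k$, take $u=\mathit{code}_k(A)$ and $u'=\mathit{code}_k(A')$. Then $\varphi_k$ holds in $K_{uu}$ and fails in $K_{u'u}$, so $g_u\neq g_{u'}$. Therefore $2^{2^m}\ge\mathrm{tow}(k)$, that is, $m\ge\mathrm{tow}(k-2)$.\qed

\end{document}
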